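\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{theoremAprime}{Theorem A$'$}
\newtheorem*{theoremAprimeprime}{Theorem A$''$}

\theoremstyle{definition}
\newtheorem*{genusassumption}{Genus assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HH}{H}
\newcommand\Z{\mathbb{Z}}
\newcommand\bbF{\mathbb{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
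\newcommand\cQ{\mathcal{Q}}
\newcommand\BB{\mathrm{B}}
\newcommand\Span[1]{\langle #1 \rangle}

\title[Generating the kernel of the BCJ homomorphism]{Generating the kernel of the Birman--Craggs--Johnson homomorphism: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brendle--Margalit--Putman found generators for the kernel of the Birman--Craggs--Johnson
homomorphism and for the commutator subgroup of the Torelli group, in genus $g \geq 3$ with at most
one boundary component.  We give a short proof of both theorems.  A direct count using one
four-term relation replaces their reduction modulo $2$, their computer calculation, and their
induction on the genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n \in \{0,1\}$ boundary
components.  Its mapping class group $\Mod(\Sigma)$ acts on $H = \HH_1(\Sigma;\Z)$, preserving the
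intersection form $u \cdot v$.  The kernel of this action is the Torelli group $\cI$.
Birman--Craggs \cite{BirmanCraggs} obtained homomorphisms $\cI \to \bbF_2$ from the Rochlin invariant,
and Johnson \cite{JohnsonBCJ} assembled them into a surjection $\sigma\colon \cI \to \BB_3$ onto a space of
cubic polynomial functions over $\bbF_2$.  This is the Birman--Craggs--Johnson (BCJ) homomorphism.

\subsection{Goal}

Brendle--Margalit--Putman \cite{BMP} recently gave generating sets for $\ker(\sigma)$ and for
$[\cI,\cI]$.  Pshenichnyi \cite{Pshenichnyi} has since used the second to show that $[\cI,\cI]$ has finitely
generated abelianization in genus $3$.  In every genus, the proof in \cite{BMP} depends on a machine
calculation of the rank of a $336 \times 1120$ matrix.  Our goal is a short proof that can be
checked by hand and that treats all $g \geq 3$ and both values of $n$ at once.

\subsection{Elements of the kernel}

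We use the terminology of \cite{BMP}.  Curves are simple and closed, and $T_x$ is the Dehn twist about $x$.
A curve is \emph{nontrivial} if it bounds no disk, so it may be parallel to $\partial \Sigma$.
We write $[f,h] = fhf^{-1}h^{-1}$.
\begin{itemize}
\item A \emph{separating twist} is $T_x$, where $x$ is nontrivial and separating.
\item A \emph{bounding pair (BP) map} is $T_yT_z^{-1}$, where $y$ and $z$ are disjoint, nonisotopic, and
nonseparating, and their union separates.
\item A \emph{basic commutator} is the commutator $[T_x,T_yT_z^{-1}]$ of a separating twist and a BP map
such that, in minimal position, each of $y$ and $z$ meets $x$ twice and each of $x \cup y$ and $x \cup z$ has exactly two
complementary components.
\item A \emph{tri-separating pants map} is a product $T_xT_yT_z$ of separating twists about the three
boundary curves of an embedded pair of pants.
\end{itemize}

\subsection{Generation theorems}

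We will prove the two main theorems of \cite{BMP}:

\begin{maintheorem}[Brendle--Margalit--Putman]
\label{maintheorem:kernel}
Let $g \geq 3$ and $n \in \{0,1\}$.  The squares of separating twists, the squares of BP maps, the basic
commutators, and the tri-separating pants maps together generate $\ker(\sigma)$.
\end{maintheorem}

\begin{maintheorem}[Brendle--Margalit--Putman]
\label{maintheorem:commutator}
Let $g \geq 3$ and $n \in \{0,1\}$.  The squares of separating twists, the basic commutators, and the
tri-separating pants maps together generate $[\cI,\cI]$.
\end{maintheorem}

\subsection{Abelianization}

We make no use of Johnson's calculation of $\HH_1(\cI)$.  As in \cite{BMP}, it is a consequence.
Let $\BB_2 \subset \BB_3$ consist of the functions of degree at most $2$, and set $N = \binom{2g}{3}$ if $n=1$ and
$N = \binom{2g}{3}-2g$ if $n=0$.

\begin{maincorollary}[{Johnson \cite{Johnson3}}]
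\label{maincorollary:abelianization}
Let $g \geq 3$ and $n \in \{0,1\}$.  Then $\HH_1(\cI;\Z) \cong \BB_2 \oplus \Z^N$, and $\sigma$ induces an isomorphism
$\HH_1(\cI;\bbF_2) \cong \BB_3$.
\end{maincorollary}

\subsection{Earlier work}

Let $\cK$ be the group generated by separating twists and let $\cR$ be the group generated by the
elements in Theorem~\ref{maintheorem:commutator}.  Both are normal in $\Mod(\Sigma)$, and $\cR \subset \cK$.
Set $\cQ = \cK/\cR$.

The proof in \cite{BMP} first shows that $\cQ$ is an $\bbF_2$-vector space spanned by classes $[V]$ of
symplectic summands $V \subset H$, and that these classes are additive under orthogonal sums.
We keep this opening, and reprove what we need from it.  The identification of $\cQ$ with $\BB_2$ then takes three
steps in \cite[\S\S 7--12]{BMP}.  The first shows that $[V]$ depends only on $V$ modulo $2$.  It uses generators for the
level-$2$ subgroup of $\Sp_{2g}(\Z)$ and a calculation credited there to van den Berg \cite{VanDenBerg}.
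The second solves the resulting finite problem in genus $2$ by counting and in genus $3$ by computer.  The third is an
induction based on central stability \cite{PutmanStability} and a method of Minahan--Putman \cite{MinahanPutman}.
None of these three steps is needed below.

\subsection{Proof ideas and outline of the paper}

The main new idea is to work over $\Z$ and study one vector at a time.  For a primitive $a \in H$, let
$L(a) \subset \cQ$ be spanned by the classes of the rank-$2$ symplectic summands containing $a$.  A single four-term relation
shows that $L(a)$ is spanned by $2g$ explicit elements, and that $L(a+c) \subset L(a)+L(c)$ when
$\{a,c\}$ is a basis for an isotropic summand.  By the Euclidean algorithm, $\cQ$ is then the sum of $2g+1$ of the
spaces $L(a)$.  Once repetitions are discarded, exactly $\dim \BB_2$ spanning elements remain.

The argument is arranged as two reductions followed by this count.
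\begin{itemize}
\item \textbf{Part~\ref{part:1}} reduces Theorems~\ref{maintheorem:kernel} and \ref{maintheorem:commutator} to Theorem~A$'$, an upper
bound on the size of $\cQ$.  One lantern relation gives $\cR \subset [\cI,\cI]$, which lets us prove
Theorem~\ref{maintheorem:commutator} first.  In \cite{BMP} it comes after the calculation of $\HH_1(\cI)$.
\item \textbf{Part~\ref{part:2}} follows \cite{BMP} to reduce Theorem~A$'$ to Theorem~A$''$, a statement about symplectic lattices.
\item \textbf{Part~\ref{part:3}} proves Theorem~A$''$.
\end{itemize}

\begin{genusassumption}
From now on $g \geq 3$ and $n \in \{0,1\}$ are fixed.
\end{genusassumption}

\part{Preliminary results and a reduction to a dimension bound}
\label{part:1}

We state the theorems of Johnson that we need in \S \ref{section:preliminaries}, prove that $\cR \subset [\cI,\cI]$
in \S \ref{section:lantern}, and make the first reduction in \S \ref{section:reduction}.

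\section{Preliminaries on the Torelli group}
\label{section:preliminaries}

We quote three theorems, all of which are also inputs to \cite{BMP}.  Beyond these we use only textbook facts
from \cite{FarbMargalit}: change of coordinates, the bigon criterion, the lantern relation, and the surjectivity of
the symplectic representation.

\subsection{The Johnson homomorphism}

The Johnson homomorphism maps $\cI$ onto the free abelian group $\wedge^3 H$ if $n=1$ and $(\wedge^3 H)/H$ if $n=0$, and its
kernel is $\cK$.  Thus:

\begin{theorem}[{Johnson \cite{JohnsonHomo, Johnson2}}]
\label{theorem:tau}
We have $\cI/\cK \cong \Z^N$.
\end{theorem}

\subsection{The BCJ homomorphism}

The quadratic refinements of the intersection form on $H/2H$ form an affine space over $\bbF_2$.  If $n=1$, let $\BB_k$
be the space of polynomial functions on it of degree at most $k$.  If $n=0$, restrict these functions to
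the forms of Arf invariant $0$.

\begin{theorem}[{Johnson \cite{JohnsonBCJ}}]
\label{theorem:sigma}
We have $\sigma(\cI) = \BB_3$ and $\sigma(\cK) = \BB_2$.  Moreover, $\dim \BB_2 = 2g^2+g+n$ and $\dim \BB_3/\BB_2 = N$.
\end{theorem}

\subsection{Generators}
\label{section:generators}

Let $p_1,\ldots,p_{2g+1}$ be the consecutive vertices of a convex polygon inside a round disk $\Delta$.  Identify $\Sigma$ with
the double cover of $\Delta$ branched over these points, capped by a disk if $n=0$.  Let $c_i$ be the curve lying over the
segment $p_ip_{i+1}$, for $1 \leq i \leq 2g$.

For $J \subset \{1,\ldots,2g+1\}$ of even size at least $4$, let $\gamma_J$ be the boundary of a thin convex neighborhood of
the convex hull of $\{p_j : j \in J\}$.  Its preimage consists of two curves $y_J$ and $z_J$, each projecting
homeomorphically to $\gamma_J$.  The element $T_{y_J}T_{z_J}^{-1}$ is either a BP map or the identity.

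\begin{theorem}[{Johnson \cite[Main Theorem]{Johnson1}}]
\label{theorem:generators}
The group $\cI$ is generated by the elements $T_{y_J}T_{z_J}^{-1}$ together with BP maps whose curves are disjoint from $c_1 \cup c_2$.
\end{theorem}

\begin{remark}
Johnson lists his generators as the odd subchain maps of two chains, $(c_1,\ldots,c_{2g})$ and $(\beta,c_5,\ldots,c_{2g})$.
The second chain is disjoint from $c_1 \cup c_2$.  The subchain of the first indexed by $J$ consists of the smoothed curves
$c_i+\cdots+c_{j-1}$, where $i<j$ are consecutive in $J$.  Smoothing such a curve with $c_j$ amounts to a twist about $c_j$.  If the
vertices are numbered in the appropriate direction, this twist covers the half twist taking the chord $p_ip_j$ to $p_ip_{j+1}$.
Hence $c_i+\cdots+c_{j-1}$ lies over $p_ip_j$.  A regular neighborhood of the subchain is therefore bounded by $y_J \cup z_J$,
and its subchain map is $(T_{y_J}T_{z_J}^{-1})^{\pm 1}$.
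\end{remark}

\section{Tri-separating pants maps and the commutator subgroup}
\label{section:lantern}

Johnson \cite{Johnson2} used the lantern relation to show that squares of separating twists lie in $[\cI,\cI]$; see also
\cite{PutmanLectures}.  The following variation handles tri-separating pants maps at the same time.

\begin{lemma}
\label{lemma:lantern}
We have $\cR \subset [\cI,\cI]$.
\end{lemma}
\begin{proof}
Write $t_x$ for the class of a separating twist $T_x$ in $\HH_1(\cI;\Z)$.  Let $x,y,z$ be nontrivial separating curves
bounding a pair of pants $P$, and let $X,Y,Z$ be the complementary subsurfaces adjacent to them.  We claim that
\begin{equation}
\label{eqn:pants}
t_x = t_y+t_z \quad \text{if $X$ has positive genus.}
\end{equation}

Choose a pair of pants in $X$ bounded by $x$ and two nonseparating curves $p$ and $q$.  Its union with $P$ is a four-holed
sphere, which carries a lantern relation $T_xT_rT_s = T_yT_zT_pT_q$.  Name $p$ and $q$ so that in this sphere $r$ separates
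$p \cup y$ from $q \cup z$, and $s$ separates $q \cup y$ from $p \cup z$.  The relation can be written
\[T_x^{-1}T_yT_z = (T_rT_p^{-1})(T_qT_s^{-1})^{-1},\]
and both factors on the right lie in $\cI$ since $y$ is null-homologous.  So it suffices to find $\phi \in \cI$ with $\phi(r)=q$ and $\phi(p)=s$.

Form $\widehat{\Sigma}$ by replacing $Z$ with a disk $D$.  Let $M$ and $M'$ be the subsurfaces containing $Y$ that are cut off
by $p \cup r$ and by $s \cup q$.  In $\widehat{\Sigma}$, each of them becomes the subsurface cut off by $p \cup q$ when an annulus is
added.  Hence some diffeomorphism $\psi$ of $\widehat{\Sigma}$ isotopic to the identity takes $(M,p,r)$ to $(M',s,q)$.  Both $D$ and
$\psi(D)$ lie in $\widehat{\Sigma} \setminus M'$, which is connected because $q$ is nonseparating.  We may therefore take $\psi$
to fix $D$ pointwise.  Let $\phi$ be the identity on $Z$ and agree with $\psi$ elsewhere.  Collapsing $z$ to a point gives
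$H \cong \HH_1(\widehat{\Sigma}) \oplus \HH_1(Z/z)$, and $\phi$ acts trivially on both summands.  This proves \eqref{eqn:pants}.

Now let $z$ be any nontrivial separating curve.  One of its sides has genus at least $2$, so we can choose $P$ with
both $X$ and $Y$ of positive genus.  Then $t_x = t_y+t_z$ and $t_y = t_x+t_z$, so $2t_z=0$.  For an arbitrary $P$ at least one of $X,Y,Z$ has
positive genus, so \eqref{eqn:pants} now gives $t_x+t_y+t_z=0$.  Finally, basic commutators lie in $[\cI,\cI]$ by definition.
\end{proof}

\section{A reduction}
\label{section:reduction}

\subsection{Alternate main theorem}

Parts~\ref{part:2} and \ref{part:3} will establish:

\begin{theoremAprime}
The group $\cQ = \cK/\cR$ is an $\bbF_2$-vector space of dimension at most $2g^2+g+n$.
\end{theoremAprime}

\subsection{The proofs of the main theorems}

Theorem~A$'$ implies all three results of the introduction.

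\begin{proof}[Proof of Theorem~\ref{maintheorem:commutator}, assuming Theorem~A$'$]
By Lemma~\ref{lemma:lantern} and Theorem~\ref{theorem:tau},
\[\cR \subset [\cI,\cI] \subset \cK \cap \ker(\sigma).\]
By Theorem~\ref{theorem:sigma}, the group on the right has index $2^{2g^2+g+n}$ in $\cK$.  By Theorem~A$'$, the index of $\cR$ is no
larger.  The three groups are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem:kernel}, assuming Theorem~A$'$]
The listed elements lie in $\ker(\sigma)$, since this kernel contains $\cR$ and all squares.  Conversely, let $f \in \ker(\sigma)$.
The map $\sigma$ induces a surjection from $\cI/\cK \cong \Z^N$ to $\BB_3/\BB_2 \cong \bbF_2^N$, whose kernel must be $2\Z^N$.  Since BP
maps generate $\cI$, there is thus a product $h$ of squares of BP maps with $fh^{-1} \in \cK$.  Then $fh^{-1}$ lies in
$\cK \cap \ker(\sigma) = \cR$.
\end{proof}

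\begin{proof}[Proof of Corollary~\ref{maincorollary:abelianization}, assuming Theorem~A$'$]
The equality $[\cI,\cI] = \cK \cap \ker(\sigma)$ gives an exact sequence $0 \to \BB_2 \to \HH_1(\cI;\Z) \to \Z^N \to 0$, which splits.
The second statement holds because $\ker(\sigma)$ is generated by commutators and squares.
\end{proof}

\part{The structure of the quotient}
\label{part:2}

We show in \S \ref{section:vectorspace} that $\cQ$ is an $\bbF_2$-vector space, and in \S \ref{section:planes} we reduce
Theorem~A$'$ to algebra.  The arguments in this part are adapted from \cite[\S\S 4, 6, 7]{BMP}.

\section{The quotient is a vector space}
\label{section:vectorspace}

\subsection{Generation by handle twists}

A \emph{handle} is a one-holed torus in $\Sigma$, and a \emph{handle twist} is the twist about the boundary of a handle.

\begin{lemma}
\label{lemma:handles}
Let $S \subset \Sigma$ be a subsurface of genus $h$ bounded by a single nontrivial curve, and let $S_1,\ldots,S_h \subset S$ be
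disjoint handles.  Then $T_{\partial S} \equiv T_{\partial S_1} \cdots T_{\partial S_h}$ modulo $\cR$.  In particular, handle twists generate $\cQ$.
\end{lemma}
\begin{proof}
This is clear for $h=1$.  For $h \geq 2$, choose a curve $z$ that bounds a pair of pants with $\partial S$ and $\partial S_h$ and
cuts off the other handles.  Since $T_{\partial S}T_zT_{\partial S_h}$ and $T_{\partial S}^2$ lie in $\cR$, we have
$T_{\partial S} \equiv T_zT_{\partial S_h}$.  Now repeat with $z$ in place of $\partial S$.
\end{proof}

\subsection{Handle twists are central}

The next lemma is where basic commutators are used.

\begin{lemma}
\label{lemma:central}
Handle twists are central in $\cI/\cR$.  Consequently, $\cQ$ is an $\bbF_2$-vector space.
\end{lemma}
\begin{proof}
The second statement follows from the first and Lemma~\ref{lemma:handles}, since squares of handle twists lie in $\cR$.
All handle twists are conjugate in $\Mod(\Sigma)$, so we need only treat one of them.

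Use the notation of \S \ref{section:generators}.  Choose a line separating $p_1,p_2,p_3$ from the other vertices.  Enclose these three
points by a curve $\xi$ made of a segment of the line and an arc close to $\partial \Delta$.  The preimage $x$ of $\xi$ bounds a handle
$S$, which is a regular neighborhood of $c_1 \cup c_2$.  Let $S'$ be the other side of $x$.

A generator from Theorem~\ref{theorem:generators} whose curves miss $c_1 \cup c_2$ commutes with $T_x$.  So consider a set $J$ for which $\gamma_J$ meets
$p_1p_2$ or $p_2p_3$.  Note that $\gamma_J$ crosses $p_ip_{i+1}$ once if $J$ contains exactly one of $i$ and $i+1$, and misses it otherwise.
Thus $J$ meets $\{1,2,3\}$, and it is not contained in this set since $|J| \geq 4$.  The convex curve $\gamma_J$ therefore crosses $\xi$ twice, so
$y_J$ consists of one arc in $S$ and one arc in $S'$.

The first arc crosses $c_1$ or $c_2$ exactly once, so it does not separate $S$.  For the second, identify $\HH_1(\Sigma;\bbF_2)$ with the space
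of even subsets of $\{1,\ldots,2g+1\}$ via $c_i \mapsto \{i,i+1\}$.  The intersection form becomes the parity of the intersection of subsets, and the
crossings noted above show that the class of $y_J$ is $J$.  This class is not in $\HH_1(S;\bbF_2)$, which consists of subsets of $\{1,2,3\}$.
Hence $y_J$ has odd intersection with some curve in $S'$, and the second arc does not separate $S'$.

It follows that $x \cup y_J$ has exactly two complementary components and forms no bigon.  The same holds for $z_J$.  Thus
$[T_x,T_{y_J}T_{z_J}^{-1}]$ is either trivial or a basic commutator, and in both cases it lies in $\cR$.
\end{proof}

\section{Reduction to symplectic algebra}
\label{section:planes}

\subsection{Planes}

A \emph{symplectic pair} is a pair $(a,b)$ in $H$ with $a \cdot b = 1$, and a \emph{plane} is the span $\Span{a,b}$ of such a pair.
Since $\Mod(\Sigma) \to \Sp(H)$ is onto, any pairwise orthogonal planes are the homology groups of disjoint handles.

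\begin{lemma}
\label{lemma:planes}
For a handle $S$, the class of $T_{\partial S}$ in $\cQ$ depends only on the plane $V = \HH_1(S)$.  Denoting it by $[V]$, we have:
\begin{itemize}
\item[(i)] For orthogonal planes $V$ and $V'$, the sum $[V]+[V']$ depends only on $V \oplus V'$.
\item[(ii)] If $n=0$ and $H$ is the orthogonal sum of planes $V_1,\ldots,V_g$, then $\sum_i [V_i] = 0$.
\end{itemize}
\end{lemma}
\begin{proof}
Two handles $S$ and $S'$ with the same plane $V$ lie in one $\cI$-orbit, as observed by Johnson \cite{JohnsonConj}.  Indeed, choose a mapping class $f$ with
$f(S)=S'$.  It preserves $V$ and $V^{\perp}$, so it acts on $H$ like some $h$ with $h(S)=S$, and $fh^{-1} \in \cI$ takes $S$ to $S'$.  By
Lemma~\ref{lemma:central}, the class $[V]$ is therefore well defined.

For (i), fix a genus-$2$ subsurface $F$ with one boundary curve and with $\HH_1(F) = V \oplus V'$.  Every orthogonal splitting of $\HH_1(F)$ into two planes
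is realized by disjoint handles in $F$, so by Lemma~\ref{lemma:handles} the corresponding sum is the class of $T_{\partial F}$.  For (ii), realize the $V_i$
by disjoint handles and apply Lemma~\ref{lemma:handles} to the complement of one of them.
\end{proof}

\subsection{Alternate main theorem, II}

Part~\ref{part:3} will establish:

\begin{theoremAprimeprime}
Let $A$ be an $\bbF_2$-vector space spanned by elements $[V]$ indexed by the planes $V \subset H$.  Assume that for orthogonal planes, $[V]+[V']$
depends only on $V \oplus V'$.  Write $H$ as an orthogonal sum of planes $V_1,\ldots,V_g$.  Then $A$ is spanned by $[V_1],\ldots,[V_g]$ and
$2g^2+1$ further elements.
\end{theoremAprimeprime}

\begin{proof}[Proof of Theorem~A$'$, assuming Theorem~A$''$]
By Lemmas~\ref{lemma:handles}, \ref{lemma:central}, and \ref{lemma:planes}, we can take $A = \cQ$.  This gives $2g^2+g+1$ spanning elements.  If $n=0$,
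then $[V_g]$ can be omitted by Lemma~\ref{lemma:planes}(ii).
\end{proof}

\part{Counting generators}
\label{part:3}

What remains is algebra.  We prove a generation lemma for symplectic lattices in \S \ref{section:euclid}, and we apply it twice in
\S \ref{section:count} to obtain Theorem~A$''$.

\section{Frames and the Euclidean algorithm}
\label{section:euclid}

Let $W$ be a unimodular symplectic lattice of rank $2h$.  An \emph{isotropic pair} in $W$ is a basis $(u,v)$ of a rank-$2$ direct summand with
$u \cdot v = 0$.  Any such pair is $(a_1,a_2)$ for some symplectic basis $a_1,b_1,\ldots,a_h,b_h$.  Indeed, unimodularity gives $b_1$ with
$u \cdot b_1 = 1$ and $v \cdot b_1 = 0$, and then $v$ is primitive in $\Span{u,b_1}^{\perp}$.

A \emph{frame} of $W$ is a symplectic basis together with one extra vector of the form $a_j+b_j$.  The next lemma is an integral version of a
familiar fact from finite geometry: the symplectic polar space of rank $h \geq 2$ over $\bbF_2$ is generated by $2h+1$ points.

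\begin{lemma}
\label{lemma:euclid}
Assume $h \geq 2$.  Let $Z \subset W$ contain a frame, and assume that $u \pm v \in Z$ for every isotropic pair $(u,v)$ in $Z$.  Then $Z$
contains every primitive vector of $W$.
\end{lemma}
\begin{proof}
We use the Euclidean algorithm in the following form.  Starting from a basis of a free abelian group of rank at least $2$, one can reach a basis
containing any given primitive vector by repeatedly replacing a basis vector $u$ with $u \pm v$, where $v$ is another basis vector.

Let the frame be $a_1,b_1,\ldots,a_h,b_h,a_j+b_j$, and set $W_i = \Span{a_i,b_i}$.  Suppose that $i \neq j$ and that $u,v \in Z$ form a basis of
$W_i$.  Fix a sign, and list the vectors $u$ and $\pm v$ as $p,q$ in the order that makes $p \cdot q = -1$.  Then $a_j+p$ and $b_j+q$ lie in $Z$ and
form an isotropic pair, so
\[(a_j+b_j)+(p+q) \in Z.\]
This vector forms an isotropic pair with $a_j+b_j$, so $u \pm v = p+q$ lies in $Z$.  By the Euclidean algorithm, $Z$ contains all primitive vectors of $W_i$.
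In particular $a_i+b_i \in Z$, so we can exchange $i$ and $j$ and reach the same conclusion for $W_j$.

Any primitive vector of $W$ lies in $\Span{u_1,\ldots,u_h}$ for some primitive $u_i \in W_i$.  This is an isotropic direct summand, so any two members
of a basis for it form an isotropic pair.  Since the $u_i$ lie in $Z$, the Euclidean algorithm finishes the proof.
\end{proof}

\section{Proof of Theorem \texorpdfstring{A$''$}{A''}}
\label{section:count}

Let $A$ be as in Theorem~A$''$.  For a symplectic pair $(a,b)$, abbreviate $[\Span{a,b}]$ to $[a,b]$.  For a primitive $a \in H$, let $L(a) \subset A$ be the span of
the $[V]$ with $a \in V$.

\subsection{The exchange relation}

Suppose that the symplectic pairs $(a,b)$ and $(c,d)$ span orthogonal planes.  Then so do $(a,b+c)$ and $(c,d+a)$, and the sum of the two planes is unchanged.
Hence
\begin{equation}
\label{eqn:exchange}
[a,b]+[a,b+c] = [c,d]+[c,d+a].
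\end{equation}
No other relation in $A$ will be used.

\subsection{Planes through one vector}

We first find $2g$ elements that span $L(a)$.

\begin{lemma}
\label{lemma:onevector}
Let $(a,b)$ be a symplectic pair and let $E$ be a frame of $W = \Span{a,b}^{\perp}$.  Then $L(a)$ is spanned by $[a,b]$ and the elements $[a,b+e]$ with $e \in E$.
\end{lemma}
\begin{proof}
Every plane containing $a$ is $\Span{a,b+w}$ for some $w \in W$.  Set
\[f(w) = [a,b]+[a,b+w],\]
and let $Z$ be the set of $w \in W$ such that $f(w)$ lies in the span of $f(E)$.  It suffices to show that $Z=W$.

Let $(c,d)$ be a symplectic pair in $W$ and let $w \in W$ be orthogonal to $c$ and $d$.  Then \eqref{eqn:exchange} also holds with $b+w$ in place of $b$, and
its right side does not change.  Comparing the two left sides gives
\begin{equation}
\label{eqn:additive}
f(w+c) = f(w)+f(c).
\end{equation}
Since isotropic pairs extend to symplectic bases, we get $f(u+v) = f(u)+f(v)$ for every isotropic pair $(u,v)$ in $W$.  Applying this to $(u-v,v)$ gives
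$f(u-v) = f(u)+f(v)$ as well.  The rank of $W$ is $2g-2 \geq 4$, so by Lemma~\ref{lemma:euclid} the set $Z$ contains all primitive vectors.

An arbitrary $w \in W$ lies in a plane in $W$, so it is orthogonal to some symplectic pair $(c,d)$ in $W$.  Both $c$ and $w+c$ are primitive, since they pair to $1$ with $d$.
Thus $w \in Z$ by \eqref{eqn:additive}.
\end{proof}

\subsection{Adding vectors}

Next we compare the spaces $L(a)$ for different $a$.

\begin{lemma}
\label{lemma:adding}
If $(a,c)$ is an isotropic pair in $H$, then $L(a \pm c) \subset L(a)+L(c)$.
\end{lemma}
\begin{proof}
As $L(-c)=L(c)$, we need only treat $a+c$.  Choose a symplectic basis with $a_1=a$ and $a_2=c$.  The orthogonal complement of the symplectic pair
$(a+c,b_1)$ has the frame
\[a_2,\ b_2-b_1,\ a_3,\ b_3,\ \ldots,\ a_g,\ b_g,\ a_3+b_3.\]
By Lemma~\ref{lemma:onevector}, the space $L(a+c)$ is spanned by the elements $[a+c,u]$, where $u=b_1$ or $u=b_1+e$ with $e$ in this frame.  For each such $u$,
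the pair $(a \cdot u,\ c \cdot u)$ is $(1,0)$ or $(0,1)$.

By symmetry, assume it is $(1,0)$.  Then $c$ is primitive in $\Span{a,u}^{\perp}$, so it belongs to a symplectic pair $(c,d)$ there.  Applying
\eqref{eqn:exchange} to $(-u,a)$ and $(c,d)$ gives
\[[a+c,u] = [a,u]+[c,d]+[c,d-u] \in L(a)+L(c).\qedhere\]
\end{proof}

\subsection{The count}

We can now finish.

\begin{proof}[Proof of Theorem~A$''$]
Choose a symplectic pair $(a_i,b_i)$ spanning each $V_i$, and let $E$ be the frame $\{a_1,b_1,\ldots,a_g,b_g,a_1+b_1\}$.  By Lemma~\ref{lemma:adding}, we can apply
Lemma~\ref{lemma:euclid} to the set of primitive $a$ with $L(a) \subset \sum_{e \in E} L(e)$.  Every primitive vector thus belongs to this set, so
\[A = \sum_{e \in E} L(e).\]

Given primitive vectors $a \in V_i$ and $c \in V_j$ with $i \neq j$, complete them to symplectic pairs $(a,b)$ in $V_i$ and $(c,d)$ in $V_j$.  Let $P(a,c)$ be the
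common value of the two sides of \eqref{eqn:exchange}.  One side does not involve $d$ and the other does not involve $b$, so $P(a,c)$ is well defined and
$P(a,c) = P(c,a)$.

For $e \in E \cap V_i$, Lemma~\ref{lemma:onevector} says that $L(e)$ is spanned by $[V_i]$ and the $P(e,e')$, where $e'$ runs over any frame of $V_i^{\perp}$ whose vectors each lie in some $V_j$.
For $i \geq 2$ take the frame $E \setminus V_i$, and for $i=1$ take $(E \setminus V_1) \cup \{a_2+b_2\}$.  Since $P$ is symmetric, $A$ is spanned by
$[V_1],\ldots,[V_g]$ together with:
\begin{itemize}
\item the $4\binom{g}{2}$ elements $P(e,e')$ with $e \in \{a_i,b_i\}$ and $e' \in \{a_j,b_j\}$ for some $i<j$;
\item the $2g-2$ elements $P(a_1+b_1,e)$ with $e \in \{a_2,b_2,\ldots,a_g,b_g\}$; and
\item the $3$ elements $P(e,a_2+b_2)$ with $e \in \{a_1,b_1,a_1+b_1\}$.
\end{itemize}
These number $2g(g-1)+(2g-2)+3 = 2g^2+1$, as required.
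\end{proof}

\end{document}
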